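\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{conjecture}[definition]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\mathfrak p}
\newcommand{\cP}{\mathcal P}
\newcommand{\hh}{\widehat h}

\title{Uniform lower bounds for images of arboreal representations}
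\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming Vojta's conjecture for algebraic points of bounded degree, we bound from below the dynamical Galois groups of all post-critically infinite rational maps over number fields, at all non-exceptional base points and with no stability hypothesis. First we show that for a map of degree $d$ the group at level $n$ eventually has order at least $\exp(cd^n)$, where $c>0$ depends only on $d$. Next, we prove that it has order at least $\exp(d^n/n^3)$ and, if solvable, derived length at least $cn$, from a level on that depends only on $d$ and on the degree of the ground field. In particular, a map whose group is abelian at one fixed level is post-critically finite. The main tool is an unconditional inequality, which bounds the total ramification of an arboreal field by the logarithm of its degree.
\end{abstract}

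\maketitle

\section{Introduction}

Dynamical Galois groups are expected to be large as soon as some critical point has an infinite orbit. This paper gives a quantitative form of that expectation, valid for all rational maps and uniform in the map and in the base point.

We begin with the setting. Let $K$ be a number field, let $f\in K(x)$ have degree $d\geq 2$ and let $\alpha\in\PP^1(K)$. We write $f^n$ for the $n$-th iterate, $K_n(f,\alpha)$ for the field generated over $K$ by $f^{-n}(\alpha)$, and $G_n(f,\alpha)$ for its Galois group over $K$. The inverse limit $G_\infty(f,\alpha)$ is the \emph{dynamical Galois group} of the pair. Since $G_n(f,\alpha)$ acts faithfully on a rooted tree of height $n$ whose vertices have at most $d$ children,
\begin{equation}\label{trivial}
\log|G_n(f,\alpha)|\leq \frac{d^n-1}{d-1}\log d!\leq d^n\log d.
\end{equation}
The point $\alpha$ is \emph{exceptional} if its backward orbit is finite. The map $f$ is \emph{post-critically finite} (PCF) if all its critical points have finite orbit, and \emph{post-critically infinite} otherwise.

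For a post-critically infinite quadratic polynomial, and $\alpha$ neither periodic nor post-critical, Jones \cite[Conjecture 3.11]{jones} predicts that $G_\infty(f,\alpha)$ has finite index in the automorphism group of the tree. Ferraguti and Pagano \cite{FP} obtained evidence by excluding small groups: $G_\infty(f,\alpha)$ is neither topologically finitely generated nor abelian. Ferraguti, Ostafe and Zannier \cite{FOZ} extended the second assertion to all post-critically infinite rational maps. The classification of abelian pairs conjectured by Andrews and Petsche \cite{AP} has now been proved by Ferraguti and Pagano \cite{FP2} and by Ji, Song and Xie \cite{JSX}. These theorems concern the infinite tower of a fixed pair, and they leave two questions open.

\begin{quote}
How fast must $G_n(f,\alpha)$ grow? Can the growth be postponed arbitrarily long by changing $f$ and $\alpha$?
\end{quote}

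The expected answer to the first question is ``doubly exponentially''; see Pagano \cite{pagano}, who proved an exponential bound for unicritical polynomials. Under the $abc$ and Vojta conjectures there are finite index theorems for certain maps of degree two and three \cite{GNT,BT,juul}, and Hindes \cite{hindes} has uniform statements for one-parameter quadratic families. These results require the number of irreducible factors of $f^n-\alpha$ to be bounded. This property, called eventual stability \cite{JL}, is not known to follow from Vojta's conjecture.

Here we answer both questions for all rational maps, with no hypothesis on the factors of $f^n-\alpha$, on the monodromy of $f$, or on relations among the critical orbits. Our one assumption is Vojta's conjecture for points of bounded degree, recalled as Conjecture \ref{vojta}. A proof of Vojta's conjecture was announced in December 2026 \cite{openai}. We know that preprint only through citations and have not checked it, so we keep the conjecture as an explicit hypothesis.

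Let $\hh$ be the canonical height of $f$, and set
$$H(f)\coloneqq\max\{\hh(\gamma)\colon \gamma\text{ is a critical point of }f\}.$$
Thus $f$ is post-critically infinite exactly when $H(f)>0$. In that case we put $\rho(f,\alpha)\coloneqq\hh(\alpha)/H(f)$. We call $(K,f,\alpha)$ a \emph{$(d,D)$-triple} if $[K:\Q]\leq D$, the map $f$ is post-critically infinite of degree $d$, and $\alpha$ is not exceptional. Periodic and post-critical base points are allowed.

\begin{theorem}\label{growth}
Assume Conjecture \ref{vojta}. There are positive constants $c=c(d)$ and $C=C(d,D)$ such that the following hold for every $(d,D)$-triple $(K,f,\alpha)$.
\begin{enumerate}
\item $\log|G_n(f,\alpha)|\geq c\,d^n-C\,(1+n\rho(f,\alpha))$ for every $n\geq 1$.
\item $\log|G_n(f,\alpha)|\geq d^n/n^3$ for every $n\geq C$.
\end{enumerate}
\end{theorem}

By \eqref{trivial}, the order of magnitude in (1) is the best possible. Since $c$ does not depend on the field, (1) gives a gap for Hausdorff dimensions: no group of dimension less than $c/\log d$ is the arboreal image of a post-critically infinite map, over any number field (Corollary \ref{gap}).

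Large order does not prevent a group of tree automorphisms from being abelian, so the commutator structure needs a further argument. Let $K^{(\ell)}$ be the largest Galois extension of $K$ whose group is solvable of derived length at most $\ell$. Thus $K^{(1)}=K^{\mathrm{ab}}$.

\begin{theorem}\label{solvable}
Assume Conjecture \ref{vojta}. There are positive constants $c=c(d)$ and $C=C(d,D)$ such that the following hold for every $(d,D)$-triple $(K,f,\alpha)$.
\begin{enumerate}
\item If $n\geq C$ and $G_n(f,\alpha)$ is solvable, then its derived length is at least $cn$.
\item For all $\ell\geq 1$ and $\varepsilon>0$ there is $N=N(d,D,\ell,\varepsilon)$ such that, for $n\geq N$, at most $\varepsilon d^n$ points of $f^{-n}(\alpha)$ are defined over $K^{(\ell)}$.
\end{enumerate}
\end{theorem}

Linear growth in (1) is again optimal. It follows that there is a single level $N(d,D)$ at which an abelian group forces $f$ to be PCF (Corollary \ref{abelian}). This is the uniform version of the theorems of \cite{FP,FOZ}.

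The usual route to a large Galois group is to attach a new ramified prime to each irreducible factor of $f^n-\alpha$, and this is where stability is needed. We measure instead the total size of the ramified primes. Build $K_n(f,\alpha)$ by adjoining one fibre of $f$ at a time. A fibre that enlarges the field at least doubles its degree. If it lies deep in the tree, it adds only $O(H(f))$ to the total ramification. Vojta's conjecture forces the total to be of order $d^nH(f)$, so a positive proportion of the fibres must enlarge the field.

We carry out the first half of this argument, unconditionally, in Section \ref{sec:ramification}. In Section \ref{sec:growth} we produce the ramification and prove Theorem \ref{growth}, and in Section \ref{sec:solvable} we deduce Theorem \ref{solvable}. The method does not reach finite index, so we do not settle Jones' conjecture, and it gives no information on PCF maps.

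\section{Ramification in arboreal fields}\label{sec:ramification}

We first fix some notation. Let $\cP$ be the set of absolute values $w$ on $\Qbar$ that extend the standard $p$-adic absolute value for some prime $p=p(w)$. It carries a measure $\mu$ that gives weight $[L_\p:\Q_p]/[L:\Q]$ to the set of $w$ above a prime $\p$ of a number field $L$. The \emph{mass} of a measurable set $U\subseteq\cP$ is
$$M(U)\coloneqq\int_U\log p(w)\,d\mu(w).$$
Let $R(L)$ be the set of $w$ whose restriction to $L$ is ramified over $\Q$. Then $R(LL')=R(L)\cup R(L')$.

For distinct points $x=(x_0:x_1)$ and $y=(y_0:y_1)$ of $\PP^1(\Qbar)$, put
$$\lambda_w(x,y)\coloneqq-\log\frac{|x_0y_1-x_1y_0|_w}{\max(|x_0|_w,|x_1|_w)\max(|y_0|_w,|y_1|_w)}.$$
This is non-negative, and it is positive exactly when $x$ and $y$ have the same reduction at $w$. Let $h$ be the absolute logarithmic Weil height. We will use three elementary facts:
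\begin{align}
&\lambda_w(x,y)\in\Z\log p(w) &&\text{if }x,y\in\PP^1(L)\text{ and }w\notin R(L);\label{discrete}\\
&\textstyle\int_{\cP}\lambda_w(x,y)\,d\mu\leq h(x)+h(y)+\log 2;\label{liouville}\\
&M(R(\Q(y)))\leq C_r(1+h(y)) &&\text{if }[\Q(y):\Q]\leq r.\label{generator}
\end{align}
The second follows from the product formula. The third holds because a prime that ramifies in $\Q(y)$ divides the discriminant of the minimal polynomial of $y$ over $\Z$.

We write $h(f)$ for the height of the coefficient vector of $f$. Throughout, $\kappa,\kappa_1,\kappa_2,\ldots$ are positive constants depending only on $d$. The standard height estimates \cite[Chapter 3]{silverman} give $|h-\hh|\leq\kappa_1(1+h(f))$ on $\PP^1(\Qbar)$.

\begin{lemma}\label{preimages}
If $\alpha$ is not exceptional, then $|f^{-6}(\alpha)|\geq 3$ and $|f^{-9}(\alpha)|\geq 10$.
\end{lemma}
\begin{proof}
Put $E_j=f^{-j}(\alpha)$. We have $|E_{j+1}|\geq|E_j|$, with equality only if every point of $E_{j+1}$ is totally ramified for $f$. There are at most two such points. Suppose that $|E_6|\leq 2$. If $|E_3|=1$, then two of $E_1,E_2,E_3$ coincide. If $|E_3|=2$, then $E_4=E_5$. In both cases the sequence $(E_j)$ is eventually periodic, so $\alpha$ is exceptional. Hence $|E_6|\geq3$. Riemann--Hurwitz gives $|E_{j+1}|-2\geq d(|E_j|-2)$, and the second bound follows.
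\end{proof}

Uniformity in $f$ rests on Ingram's theorem that the critical height is comparable to a height on the moduli space. Together with Silverman's comparison between the moduli height and the least height of a conjugate, it has the following consequence.

\begin{theorem}[{\cite[Theorem 1]{ingram}, \cite[Lemma 6.32]{moduli}}]\label{critical_height}
A post-critically infinite $f\in\Qbar(x)$ of degree $d$ is conjugate over $\Qbar$ to a map $g$ with $h(g)\leq\kappa_2(1+H(f))$.
\end{theorem}

\begin{lemma}\label{normalization}
There is $r=r(d,D)$ with the following property. For every $(d,D)$-triple $(K^\circ,f^\circ,\alpha^\circ)$ there are an extension $K'/K^\circ$ with $[K':\Q]\leq r$, and a pair $(f,\alpha)$ conjugate to $(f^\circ,\alpha^\circ)$ over $K'$, such that $h(f)\leq\kappa_3(1+H(f))$ and $f^{-1}(v)\subseteq\PP^1(K')$ for every critical value $v$ of $f$.
\end{lemma}
\begin{proof}
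By the fixed point formula \cite[Theorem 1.14]{silverman}, the map $f^\circ$ has a fixed point $z$ that is not critical, and hence not exceptional. Choose three distinct points of $(f^\circ)^{-6}(z)$, and let $f$ be the conjugate obtained by moving them to $0,1,\infty$. These points, and the fibres over the critical values, generate an extension $K'/K^\circ$ of degree bounded in terms of $d$.

Let $g$ be as in Theorem \ref{critical_height}. Our three points correspond to preperiodic points of $g$, which have height at most $\kappa_1(1+h(g))$. The M\"obius transformation taking them to $0,1,\infty$ conjugates $g$ to $f$, and this gives the bound for $h(f)$.
\end{proof}

\begin{definition}\label{reduced}
In the situation of Lemma \ref{normalization}, let $K\subseteq K'$ be generated over $\Q$ by the ratios of the coefficients of $f$, by $\alpha$, and by the fibres of $f$ over its critical values. We call $(K,f,\alpha)$ a \emph{reduced triple}.
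\end{definition}

For the rest of the section $(K,f,\alpha)$ is reduced. In particular $K$ contains the critical points and the critical values of $f$. We abbreviate
$$H=H(f),\quad a=\hh(\alpha),\quad \rho=a/H,\quad K_n=K_n(f,\alpha),\quad e_i=\log_2[K_i:K_{i-1}],$$
with $K_0=K$. Conjugation does not change $H$, $a$ or $\rho$. \emph{From now on, the constants implied by $O(\cdot)$ depend only on $d$ and $D$.}

Let $B\subseteq\cP$ consist of the $w$ at which $f$ has bad reduction, together with those for which $p(w)\leq d$. By Northcott's theorem, only finitely many maps with $H\leq1$ occur in reduced triples. So $H$ is bounded away from $0$, and $1+h(f)=O(H)$. Consequently
\begin{equation}\label{basic}
h=\hh+O(H),\qquad M(B)=O(H),\qquad M(R(K))=O(a+H).
\end{equation}
For the second estimate, note that at a place of bad reduction the normalized resultant of $f$ has absolute value at most $p(w)^{-1/r}$, and apply the product formula. The third estimate follows from \eqref{generator}.

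The next lemma is a standard description of ramification in fibres; compare \cite{bridy,BTram}.

\begin{lemma}\label{local}
Let $L\supseteq K$ be a number field, let $\beta\in\PP^1(L)$ and let $w\notin B\cup R(L)$.
\begin{enumerate}
\item If no critical value of $f$ has the same reduction as $\beta$ at $w$, then $w\notin R(L(f^{-1}(\beta)))$.
\item If $\lambda_w(f^n(\gamma),\beta)=\log p(w)$ for some critical point $\gamma$ and some $n\geq1$, then $w\in R(L(f^{-n}(\beta)))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The reduction of $f$ has degree $d<p(w)$, so its Jacobian form is non-zero. Its critical points are therefore the reductions of those of $f$. Hence the binary form defining $f^{-1}(\beta)$ has distinct roots modulo $w$, and its splitting field is unramified at $w$.

(2) Let $z_1,\ldots,z_{d^n}$ be the points of $f^{-n}(\beta)$, listed with multiplicity. Factor the binary form that defines them and evaluate it at $\gamma$. Good reduction and Gauss' lemma give
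$$\lambda_w(f^n(\gamma),\beta)=\sum_i\lambda_w(\gamma,z_i).$$
Suppose that $w\notin R(L(f^{-n}(\beta)))$. By \eqref{discrete}, exactly one term on the right is non-zero. So the reduction of $\gamma$ is a simple point of the reduction of the fibre over $\beta$. That is also the reduction of the fibre over $f^n(\gamma)$, in which $\gamma$ is a multiple point, and we have a contradiction.
\end{proof}

For $\beta\in\PP^1(\Qbar)$ different from every critical value, put
$$\nu(\beta)\coloneqq\sum_v\int_{\cP\setminus B}\lambda_w(\beta,v)\,d\mu(w),$$
where $v$ runs over the critical values of $f$. This number will bound the ramification created by the fibre over $\beta$.

\begin{lemma}\label{one_fibre}
The following hold.
\begin{enumerate}
\item $\nu(\beta)\leq(2d-2)\hh(\beta)+O(H)$.
\item Outside a set of $O(1)$ points $\beta$, we have $\nu(\beta)\leq\kappa H+O(\hh(\beta))$.
\end{enumerate}
\end{lemma}
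\begin{proof}
There are at most $2d-2$ critical values, each of canonical height at most $dH$. By \eqref{liouville} and Lemma \ref{normalization},
$$\nu(\beta)\leq(2d-2)\hh(\beta)+\kappa_4(1+H).$$
This proves (1), and it proves (2) when $H\geq1$.

Only finitely many maps remain, so we may fix $f$. We claim that, for some $\varepsilon>0$, all but finitely many $\beta$ with $\hh(\beta)\leq\varepsilon$ satisfy $\nu(\beta)\leq2d^2H$. This suffices, since (1) gives $\nu(\beta)=O(\hh(\beta))$ when $\hh(\beta)>\varepsilon$.

If the claim fails, there are distinct points $\beta_j$ with $\hh(\beta_j)\to0$ and $\nu(\beta_j)>2d^2H$. Let $k$ be a number field over which $f$ and its critical values are defined. Let $S$ be the finite set of places of $k$ that are archimedean or lie under $B$. For a place $u$ of $k$, let $\mu_u$ be the canonical measure of $f$ and $g_u$ its normalized Arakelov--Green function \cite[Chapter 10]{BR}. For a critical value $v$, the function $g_u(\cdot,v)$ is lower semicontinuous, it has integral $0$ against $\mu_u$, and it equals $\lambda_u(\cdot,v)$ if $u\notin S$. Writing $I_{u,j}$ for its average over the $k$-conjugates of $\beta_j$, we have
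$$\hh(\beta_j)+\hh(v)=\int_{\cP\setminus B}\lambda_w(\beta_j,v)\,d\mu+\sum_{u\in S}\frac{[k_u:\Q_u]}{[k:\Q]}I_{u,j}.$$
By the equidistribution theorem for small points \cite[Theorem 10.24]{BR}, the conjugates of $\beta_j$ equidistribute to $\mu_u$. Lower semicontinuity then gives $\liminf_jI_{u,j}\geq0$. Hence
$$\limsup_j\nu(\beta_j)\leq\sum_v\hh(v)\leq(2d-2)dH,$$
which is a contradiction.
\end{proof}

We can now prove the main result of this section. It is a relative of the classical bounds for a discriminant in terms of the height of a generator \cite{silverman_disc}. What matters here is that the fibres which do not enlarge the field contribute nothing.

\begin{theorem}\label{mass_bound}
For all $0\leq m\leq n$ we have
\begin{equation}\label{relative}
M\bigl(R(K_n)\setminus(R(K_m)\cup B)\bigr)\leq\sum_{i=m+1}^ne_i\left(\frac{(2d-2)a}{d^{i-1}}+O(H)\right).
\end{equation}
Moreover, for all $n\geq1$,
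\begin{equation}\label{absolute}
M(R(K_n))\leq\kappa H\log_2[K_n:K]+O(na+H).
\end{equation}
\end{theorem}
\begin{proof}
Order the points $\beta$ of $f^{-(i-1)}(\alpha)$, and pass from $K_{i-1}$ to $K_i$ by adjoining the fibres $f^{-1}(\beta)$ in that order. Let $T_i$ be the set of those $\beta$ at which the field grows. Then $|T_i|\leq e_i$. The sets $T_i$ are pairwise disjoint, because a given fibre enlarges the field at most once. They contain no critical value, by Definition \ref{reduced}.

Let $w\in R(K_n)\setminus(R(K_m)\cup B)$, and let $L\subseteq L(f^{-1}(\beta))$ be the step at which $w$ becomes ramified. Then $\beta\in T_i$ for some $m<i\leq n$. By Lemma \ref{local}(1) and \eqref{discrete}, we have $\lambda_w(\beta,v)\geq\log p(w)$ for some critical value $v$. Therefore
\begin{equation}\label{steps}
M\bigl(R(K_n)\setminus(R(K_m)\cup B)\bigr)\leq\sum_{i=m+1}^n\sum_{\beta\in T_i}\nu(\beta).
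\end{equation}
A point $\beta\in T_i$ has $\hh(\beta)=a/d^{i-1}$, so \eqref{relative} follows from Lemma \ref{one_fibre}(1).

For \eqref{absolute}, take $m=0$ in \eqref{steps}. Apply part (1) of Lemma \ref{one_fibre} to the $O(1)$ excluded points, and part (2) to all the others. Since $|T_i|\leq d^{i-1}$, we have $\sum_{\beta\in T_i}\hh(\beta)\leq a$. Finally, $M(R(K)\cup B)=O(a+H)$ by \eqref{basic}.
\end{proof}

\section{Growth of dynamical Galois groups}\label{sec:growth}

The goal of this section is to bound the ramification from below and to deduce Theorem \ref{growth}. The idea of obtaining ramified primes from an $abc$ inequality is that of \cite{GNT,BTram}. We need their total mass, with explicit dependence on $f$ and $\alpha$.

Let $X$ be a smooth projective variety over a number field $k$, with canonical divisor $K_X$. Let $\Delta$ be a simple normal crossings divisor on $X$, and fix an integral model. For $P\in X(\Qbar)\setminus\Delta$ and $L=k(P)$, put
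$$N^{(1)}(\Delta,P)\coloneqq\frac1{[L:\Q]}\sum_{\p}\log N\p,\qquad \delta(P)\coloneqq\frac{\log|\disc L|}{[L:\Q]},$$
where $\p$ runs over the primes of $L$ at which $P$ meets $\Delta$.

\begin{conjecture}[{Vojta \cite[Conjecture 2.3]{vojta}}]\label{vojta}
Let $A$ be an ample divisor on $X$, let $s\geq1$ and let $\varepsilon>0$. There are a proper closed subset $Z\subset X$ and a constant $C$ such that
$$h_{K_X+\Delta}(P)-\varepsilon h_A(P)\leq N^{(1)}(\Delta,P)+\delta(P)+C$$
for every $P\in X(\Qbar)\setminus(Z\cup\Delta)$ with $[k(P):k]\leq s$.
\end{conjecture}

We assume this conjecture for the rest of the paper. It is used only through the following proposition on moving targets. Inequality \eqref{truncated} below is the arithmetic counterpart of a theorem of Yamanoi \cite{yamanoi}. The passage to families by Noetherian induction is a known device; see Ih \cite{ih}.

\begin{proposition}\label{moving}
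For all $q,s\geq1$ there is a constant $C_{q,s}$ with the following property. Let $L$ be a number field of degree at most $s$, and let $x,b_1,\ldots,b_q\in\PP^1(L)$ be distinct. Let $U_1$ be the set of $w\notin R(L)$ such that $\lambda_w(x,b_i)=\log p(w)$ for some $i$. Then
$$M(U_1)\geq(q-6)h(x)-4M(R(L))-C_{q,s}\Bigl(1+\sum_ih(b_i)\Bigr).$$
\end{proposition}
\begin{proof}
Put $t=1+\sum_ih(b_i)$, and let $U$ be the set of $w$ with $\lambda_w(x,b_i)>0$ for some $i$. We claim that for every closed subset $V$ of $(\PP^1)^q\times\PP^1$ over $\Qbar$ there is a constant $C_V$, depending also on $s$, such that
\begin{equation}\label{truncated}
(q-3)h(x)\leq M(U)+M(R(L))+C_Vt
\end{equation}
whenever $(b_1,\ldots,b_q,x)\in V(L)$ has distinct coordinates. By Noetherian induction we may assume that $V$ is irreducible and that its general point has distinct coordinates. It is then enough to prove \eqref{truncated} on a dense open subset of $V$.

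Let $W$ be the image of $V$ in $(\PP^1)^q$. If $V\to W$ is generically finite, then on a dense open subset $x$ is a root of a non-zero binary form whose coefficients are fixed polynomials in the $b_i$. There $h(x)$ is at most a constant times $t$, and we are done.

Otherwise $V=W\times\PP^1$. Let $W^\circ$ be the set of smooth points of $W$ with distinct coordinates. Choose a resolution $X\to V$, which is an isomorphism over $W^\circ\times\PP^1$, such that the strict transforms of the $q$ sections $x=b_i$ form a simple normal crossings divisor $\Delta$. Let $k$ be a field of definition. Replacing $L$ by $Lk$ keeps the degree bounded and changes $M(R(L))$ by a bounded amount, so we may assume that $k\subseteq L$.

Let $\Theta$ be the pullback to $X$ of a point under the coordinate $x$, and let $A$ be ample on $X$. Restricting to the generic fibre of $X\to W$ shows that
$$K_X+\Delta\sim(q-2)\Theta+E,\qquad A\sim j\Theta+E',$$
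where $j\geq1$ and no component of $E$ or $E'$ dominates $W$. There is an effective Cartier divisor on $W$ whose pullback $Y$ satisfies $-Y\leq E,E'\leq Y$. Outside the support of $Y$, both $|h_E|$ and $|h_{E'}|$ are therefore at most a constant times $t$. Conjecture \ref{vojta}, with $\varepsilon=1/j$, now gives
$$(q-3)h(x)\leq N^{(1)}(\Delta,P)+\delta(P)+C_V't$$
on a dense open subset, where $P\in X(L)$ lies over our point. Up to bounded terms, $N^{(1)}(\Delta,P)$ is at most $M(U)$ and $\delta(P)$ is at most $M(R(L))$. The latter follows from the bound $e-1+v_\p(e)$ for the exponent of the different at a prime of ramification index $e$. This proves \eqref{truncated}, and we apply it to $V=(\PP^1)^{q+1}$.

By \eqref{discrete}, the sum $\sum_i\lambda_w(x,b_i)$ is at least $\log p(w)$ on $U_1$, and at least $2\log p(w)$ on the rest of $U\setminus R(L)$. Hence \eqref{liouville} gives
$$2M(U\setminus R(L))-M(U_1)\leq qh(x)+\sum_ih(b_i)+q\log2.$$
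On the other hand, $M(U\setminus R(L))\geq(q-3)h(x)-2M(R(L))-C_Vt$ by \eqref{truncated}. The proposition follows.
\end{proof}

We apply Proposition \ref{moving} in two ways. When the base point is small, $x$ runs along a critical orbit and the targets are preimages of $\alpha$. When the base point is large, $x$ is $\alpha$ itself and the targets lie on the critical orbit. In the next two propositions $(K,f,\alpha)$ is reduced, and $\gamma$ is a critical point with $\hh(\gamma)=H$.

\begin{proposition}\label{small}
For every $n\geq1$ we have $\log_2[K_n:K]\geq d^{n-9}/\kappa-O(1+n\rho)$.
\end{proposition}
\begin{proof}
We may assume that $n\geq10$. The field $L=K_9$ is generated over $K$ by $O(1)$ points of height $O(a+H)$, and it has degree $O(1)$. So $M(R(L))=O(a+H)$, by \eqref{generator} and \eqref{basic}.

Put $x=f^{n-9}(\gamma)$. By Lemma \ref{preimages} we can choose distinct points $b_1,\ldots,b_7$ of $f^{-9}(\alpha)$, all different from $x$. Proposition \ref{moving} gives
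$$M(U_1)\geq h(x)-O(a+H)=d^{n-9}H-O(a+H).$$
By Lemma \ref{local}(2), applied to the points $b_i$, we have $U_1\setminus B\subseteq R(K_n)$. Comparing with \eqref{absolute}, we obtain
$$d^{n-9}H\leq\kappa H\log_2[K_n:K]+O(na+H).$$
It remains to divide by $H$.
\end{proof}

\begin{proposition}\label{large}
There are a positive integer $q$ and a constant $C_1\geq2$, depending only on $d$ and $D$, such that if $n\geq q$ and $\rho\geq C_1nd^n$, then
$$\sum_{i=n-q+1}^n\frac{e_i}{d^i}\geq\frac q{4d^2}.$$
\end{proposition}
\begin{proof}
By \eqref{basic} there is $C_0=C_0(d,D)$ with $4M(R(K))\leq C_0(a+H)$. Fix an integer $q\geq4(C_0+6)$. We apply Proposition \ref{moving} with $L=K$, with $x=\alpha$, and with the targets $f^i(\gamma)$ for $n-q<i\leq n$. These $q+1$ points are distinct, because their canonical heights are. We obtain
$$M(U_1)\geq(q-6-C_0)a-O(d^nH)\geq\tfrac34qa-O(d^nH).$$
By Lemma \ref{local}(2), $U_1\setminus B\subseteq R(K_n)$.

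Next we discard the places that have ramified earlier. Suppose that $w\in U_1\setminus B$ belongs to $R(K_{n-q})$. Since $w\notin R(K)$, Lemma \ref{local}(1) shows that, for some $1\leq j\leq n-q$, a point of $f^{-(j-1)}(\alpha)$ has the same reduction as a critical value $f(\gamma')$. So $\alpha$ has the same reduction as $f^j(\gamma')$. As $w\in U_1$, it also has the same reduction as some $f^i(\gamma)$ with $n-q<i\leq n$. The two points $f^i(\gamma)$ and $f^j(\gamma')$ of $\PP^1(K)$ are distinct, since
$$\hh(f^j(\gamma'))\leq d^jH<d^iH=\hh(f^i(\gamma)).$$
By \eqref{discrete} and \eqref{liouville}, each of the $O(n)$ choices of $(i,j,\gamma')$ accounts for a set of mass $O(d^nH)$. Therefore, if $C_1$ is large enough,
$$M\bigl(R(K_n)\setminus(R(K_{n-q})\cup B)\bigr)\geq\tfrac34qa-O(nd^nH)\geq\tfrac12qa.$$

For $i\leq n$ we have $a/d^{i-1}\geq C_1H$. Thus, for large $C_1$, the bracket in \eqref{relative} is at most $2d^2a/d^i$. Taking $m=n-q$ there completes the proof.
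\end{proof}

To return to the original triple $(K^\circ,f^\circ,\alpha^\circ)$, let $K'$ be as in Lemma \ref{normalization}. Put $K_i^\circ=K_i^\circ(f^\circ,\alpha^\circ)$ and $K_i'=K'K_i=K'K_i^\circ$. The degree $[K_i':K_{i-1}']$ is at most $[K_i^\circ:K_{i-1}^\circ]$ and at most $[K_i:K_{i-1}]$. Moreover $[K_n':K']\geq[K_n:K]/r$. Hence
\begin{equation}\label{transfer}
\sum_{i=1}^nt_i\log[K_i^\circ:K_{i-1}^\circ]\geq\sum_{i=1}^nt_i\log[K_i:K_{i-1}]-\log r\qquad\text{for all }t_i\in[0,1].
\end{equation}

\begin{proof}[Proof of Theorem \ref{growth}]
Part (1) follows from Proposition \ref{small} and \eqref{transfer}. Let $c\leq1$ and $C\geq1$ be constants for which it holds.

For (2), let $n$ be large in terms of $d$ and $D$. If $Cn\rho\leq cd^n/2$, then (1) gives the result. Otherwise, let $j$ be the largest integer with
$$d^j\leq\frac{c\,d^n}{2CC_1n^2}.$$
Then $q\leq j\leq n$ and $\rho\geq C_1jd^j$. Proposition \ref{large}, applied at level $j$, shows that the reduced triple satisfies
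$$\log_2[K_n:K]\geq\log_2[K_j:K]\geq\frac{d^{j-q}}{4d^2}.$$
This is at least $d^n/n^2$ times a positive constant depending only on $d$ and $D$. By \eqref{transfer}, part (2) holds for large $n$.
\end{proof}

If $\alpha$ is not post-critical, then $G_\infty(f,\alpha)$ is a closed subgroup of the automorphism group $\Omega_\infty$ of the regular rooted $d$-ary tree. Let $\Omega_n$ be the corresponding group for the first $n$ levels. The \emph{Hausdorff dimension} of a closed subgroup $G\leq\Omega_\infty$, with images $G_n\leq\Omega_n$, is $\liminf_n\log|G_n|/\log|\Omega_n|$.

\begin{corollary}\label{gap}
Let $c=c(d)$ be as in Theorem \ref{growth}. A closed subgroup of $\Omega_\infty$ of Hausdorff dimension less than $c/\log d$ can be an arboreal image over a number field only for a PCF map.
\end{corollary}
\begin{proof}
Exceptional points are post-critical, and $\log|\Omega_n|\leq d^n\log d$. Now let $n\to\infty$ in Theorem \ref{growth}(1).
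\end{proof}

\begin{remark}
The loss in Theorem \ref{growth}(2) comes from the levels $n$ at which $\rho$ lies roughly between $d^n/n$ and $nd^n$, where neither proposition is useful. We do not know whether $d^n/n^3$ can be replaced by a constant multiple of $d^n$.
\end{remark}

\section{Abelian and solvable dynamical Galois groups}\label{sec:solvable}

In this section we prove Theorem \ref{solvable}. We first show that the growth found above is spread over a positive proportion of the levels. We then show that a group of small derived length cannot grow in this way.

\begin{proposition}\label{average}
There is $c=c(d)>0$ such that, for every $(d,D)$-triple $(K,f,\alpha)$ and every $n$ that is large in terms of $d$ and $D$,
$$\sum_{i=1}^nd^{-i}\log[K_i(f,\alpha):K_{i-1}(f,\alpha)]\geq cn.$$
\end{proposition}
\begin{proof}
By \eqref{transfer} it is enough to treat a reduced triple. Proposition \ref{small} provides $c_1=c_1(d)>0$ and $C_2=C_2(d,D)$ such that $\log[K_i:K]\geq c_1d^i$ whenever $i\leq n$ and $d^i\geq C_2(1+n\rho)$. Call these indices $i\in\{1,\ldots,n\}$ \emph{high}, and call $i$ \emph{low} if $C_1nd^i\leq\rho$. An index of neither kind satisfies
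$$\max\{1,\rho/(C_1n)\}<d^i<C_2(1+n\rho),$$
so there are $O(\log n)$ such indices. The low indices form an interval, and so do the high ones. For large $n$, one of these two intervals has at least $n/3$ elements.

By Proposition \ref{large}, any $q$ consecutive low indices contribute at least $q\log2/(4d^2)$ to the sum. Now choose $k=k(d)\geq1$ with $d^{-k}\log d\leq c_1/2$. By \eqref{trivial}, any $k$ consecutive high indices ending at $i$ contribute at least
$$d^{-i}\log[K_i:K_{i-k}]\geq c_1-d^{-k}\log d\geq c_1/2.$$
In both cases the contribution per index is bounded below in terms of $d$ alone. Cutting the longer interval into blocks gives the result.
\end{proof}

The next lemma is a version, for arbitrary rooted trees, of an estimate of Ab\'ert and Vir\'ag \cite{AV} for solvable groups of $p$-adic tree automorphisms. We include a proof.

\begin{lemma}\label{group_theory}
Let $T$ be a rooted tree of height at most $n$ in which every vertex has at most $d$ children. Let $G\leq\Aut(T)$ be solvable of derived length at most $\ell$. Let $\Lambda_i(G)$ be the group of permutations of level $i$ induced by those elements of $G$ that fix level $i-1$ pointwise. Then
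$$\sum_{i=1}^nd^{-i}\log|\Lambda_i(G)|\leq3\ell\log d.$$
\end{lemma}
\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Let $A$ be the $(\ell-1)$-th derived subgroup of $G$, which is abelian and normal. The $A$-orbits form a rooted tree $T/A$ whose vertices again have at most $d$ children. The image $\overline G$ of $G$ in $\Aut(T/A)$ has derived length at most $\ell-1$. Let $\Lambda_i^0$ be the kernel of $\Lambda_i(G)\to\Lambda_i(\overline G)$. It suffices to show that $\sum_id^{-i}\log|\Lambda_i^0|\leq3\log d$.

The group $\Lambda_i^0$ preserves each $A$-orbit $O$ on level $i$, and it preserves the parent of each vertex. Let $O'$ be the orbit formed by the parents of the vertices in $O$. If $|O|=|O'|$, then $\Lambda_i^0$ acts trivially on $O$. Otherwise $|O|\geq2|O'|$, and we call the vertices of $O$ \emph{growing}.

Let $O$ consist of growing vertices, and fix $x\in O$. The group $A$ acts on $O$ through a regular abelian group, which has generators $\sigma_1,\ldots,\sigma_s$ with $s\leq\log_2|O|$. Every element of $\Lambda_i^0$ normalizes this group. If it fixes $x,\sigma_1x,\ldots,\sigma_sx$, then by regularity it commutes with each $\sigma_j$, and so it fixes all of $O$. Each of these $s+1$ vertices has at most $d$ possible images. Thus $\Lambda_i^0$ induces at most $d^{1+\log_2|O|}$ permutations of $O$.

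Put $\varphi(t)=(1+\log_2t)/t$. We have shown that
$$\sum_id^{-i}\log|\Lambda_i^0|\leq\log d\sum_{x\text{ growing}}d^{-\operatorname{level}(x)}\varphi(|Ax|).$$
Embed $T$ in the complete $d$-ary tree of height $n$. The last sum is the average, over the $d^n$ paths from the root to a leaf, of the sum of $\varphi(|Ax|)$ over the growing vertices $x$ on the path. The $j$-th growing vertex on a path has $|Ax|\geq2^j$, and $\varphi$ decreases on $[2,\infty)$. So each path contributes at most $\sum_{j\geq1}(1+j)2^{-j}=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solvable}]
Write $K_i=K_i(f,\alpha)$, and let $c$ be the constant of Proposition \ref{average}. Let $T$ be the tree whose $i$-th level is $f^{-i}(\alpha)$, for $0\leq i\leq n$.

(1) For $G=G_n(f,\alpha)$ we have $\Lambda_i(G)\cong\gal(K_i/K_{i-1})$. If $G$ has derived length $\ell$ and $n$ is large, then Proposition \ref{average} and Lemma \ref{group_theory} give $cn\leq3\ell\log d$.

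(2) The vertices of $T$ that are defined over $K^{(\ell)}$ form a Galois-stable rooted subtree $T'$. Let $s_id^i$ be the number of its vertices on level $i$. The sequence $(s_i)$ is non-increasing, and $s_0=1$. The Galois group acts on $T'$ through a group $\Gamma$ of derived length at most $\ell$.

Consider the map $\gal(K_i/K_{i-1})\to\Lambda_i(\Gamma)$. An element of its kernel is determined by the images of at most $(1-s_i)d^i$ vertices, and each of these has at most $d$ possible images. Therefore, for large $n$,
$$cn\leq3\ell\log d+\sum_{i=1}^n(1-s_i)\log d\leq3\ell\log d+n(1-s_n)\log d.$$
So there is a positive integer $n_0(d,D,\ell)$ such that $s_n\leq1-\eta$ for $n\geq n_0(d,D,\ell)$, where $\eta=c/(2\log d)$.

Because $\eta$ does not depend on $D$, this estimate can be iterated. Let $\beta$ be a vertex of $T'$ on level $n$. It is not exceptional, since $\alpha$ is not. So $(K(\beta),f,\beta)$ is a $(d,Dd^n)$-triple, and $K^{(\ell)}\subseteq K(\beta)^{(\ell)}$. Applying the estimate above each such $\beta$ gives
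$$s_{n+n'}\leq(1-\eta)s_n,\qquad\text{where }n'=n_0(d,Dd^n,\ell).$$
After $j$ steps we reach a level, depending only on $d,D,\ell,j$, at which the sequence $(s_i)$ is at most $(1-\eta)^j$. It remains to choose $j$ with $(1-\eta)^j\leq\varepsilon$.
\end{proof}

\begin{corollary}\label{abelian}
For all $d\geq2$ and $D\geq1$ there is $N$ with the following property. Let $[K:\Q]\leq D$, let $f\in K(x)$ have degree $d$, and let $\alpha\in\PP^1(K)$ be non-exceptional. If $G_N(f,\alpha)$ is abelian, then $f$ is PCF. In particular, either $f$ is a flexible Latt\`es map, or it lies in one of finitely many $\Qbar$-conjugacy classes that depend only on $d$ and $D$.
\end{corollary}
\begin{proof}
In Theorem \ref{solvable}(1), take $N\geq C$ with $cN>1$. The last assertion is the finiteness theorem for PCF maps of Benedetto, Ingram, Jones and Levy \cite{BIJL}.
\end{proof}

\begin{thebibliography}{99}

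\bibitem{AV} M. Ab\'ert and B. Vir\'ag, \emph{Dimension and randomness in groups acting on rooted trees}, J. Amer. Math. Soc. 18 (2005).

\bibitem{AP} J. Andrews and C. Petsche, \emph{Abelian extensions in dynamical Galois theory}, Algebra Number Theory 14 (2020).

\bibitem{BR} M. Baker and R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem{BIJL} R. Benedetto, P. Ingram, R. Jones and A. Levy, \emph{Attracting cycles in $p$-adic dynamics and height bounds for postcritically finite maps}, Duke Math. J. 163 (2014).

\bibitem{bridy} A. Bridy, P. Ingram, R. Jones, J. Juul, A. Levy, M. Manes, S. Rubinstein-Salzedo and J. H. Silverman, \emph{Finite ramification for preimage fields of post-critically finite morphisms}, Math. Res. Lett. 24 (2017).

\bibitem{BTram} A. Bridy and T. J. Tucker, \emph{$ABC$ implies a Zsigmondy principle for ramification}, J. Number Theory 182 (2018).

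\bibitem{BT} A. Bridy and T. J. Tucker, \emph{Finite index theorems for iterated Galois groups of cubic polynomials}, Math. Ann. 373 (2019).

\bibitem{FOZ} A. Ferraguti, A. Ostafe and U. Zannier, \emph{Cyclotomic and abelian points in backward orbits of rational functions}, Adv. Math. 438 (2024).

\bibitem{FP} A. Ferraguti and C. Pagano, \emph{Constraining images of quadratic arboreal representations}, Int. Math. Res. Not. IMRN (2020).

\bibitem{FP2} A. Ferraguti and C. Pagano, \emph{$K^{\mathrm{ab}}$ has the Bogomolov property for canonical heights}, arXiv:2609.24938.

\bibitem{GNT} C. Gratton, K. Nguyen and T. J. Tucker, \emph{$ABC$ implies primitive prime divisors in arithmetic dynamics}, Bull. Lond. Math. Soc. 45 (2013).

\bibitem{hindes} W. Hindes, \emph{The Vojta conjecture implies Galois rigidity in dynamical families}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem{ih} S.-I. Ih, \emph{Height uniformity for algebraic points on curves}, Compositio Math. 134 (2002).

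\bibitem{ingram} P. Ingram, \emph{The critical height is a moduli height}, Duke Math. J. 167 (2018).

\bibitem{JSX} Z. Ji, J. Song and J. Xie, \emph{Exceptional maps and abelian points in backward orbits}, arXiv:2609.24701.

\bibitem{jones} R. Jones, \emph{Galois representations from pre-image trees: an arboreal survey}, Publ. Math. Besan\c con (2013).

\bibitem{JL} R. Jones and A. Levy, \emph{Eventually stable rational functions}, Int. J. Number Theory 13 (2017).

\bibitem{juul} J. Juul, H. Krieger, N. Looper, M. Manes, B. Thompson and L. Walton, \emph{Arboreal representations for rational maps with few critical points}, in: Research Directions in Number Theory, Springer, 2019.

\bibitem{openai} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 11, 2026, as cited in arXiv:2612.27652.

\bibitem{pagano} C. Pagano, \emph{The size of arboreal images, I: exponential lower bounds for PCF and unicritical polynomials}, preprint, 2021.

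\bibitem{silverman_disc} J. H. Silverman, \emph{Lower bounds for height functions}, Duke Math. J. 51 (1984).

\bibitem{silverman} J. H. Silverman, \emph{The arithmetic of dynamical systems}, Grad. Texts in Math. 241, Springer, 2007.

\bibitem{moduli} J. H. Silverman, \emph{Moduli spaces and arithmetic dynamics}, CRM Monogr. Ser. 30, Amer. Math. Soc., 2012.

\bibitem{vojta} P. Vojta, \emph{A more general $abc$ conjecture}, Int. Math. Res. Not. (1998), no. 21.

\bibitem{yamanoi} K. Yamanoi, \emph{The second main theorem for small functions and related problems}, Acta Math. 192 (2004).

\end{thebibliography}

\end{document}
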